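\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{Step}

\title[Partial twists and exotic Stein fillings: a short proof]{A short proof of Yasui's theorem on partial twists and exotic Stein fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yasui proved that a positive allowable Lefschetz fibration with certain vanishing cycles gives rise to infinitely many exotic Stein fillings of one contact 3-manifold. We give a short proof of his theorem in full. One linear relation among the vanishing cycles distinguishes the smooth structures, and one torus controls the homeomorphism types. The proof also shows that the numerical conditions in his algorithm are unnecessary: it is enough to modify each vanishing cycle once.
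\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
A contact 3-manifold can have infinitely many Stein fillings which are exotic, that is, mutually homeomorphic with no two diffeomorphic. Yasui \cite{Y1} found an algorithm which builds such fillings from a positive allowable Lefschetz fibration over the disk (PALF). The purpose of this paper is to give a short proof of his main theorem, stated below as Theorem~\ref{thm:main}.

\subsection{Exotic Stein fillings}
Infinite exotic families of fillings first appeared in the work of Akhmedov-Etnyre-Mark-Smith \cite{AEMS}. Akhmedov-Ozbagci \cite{AkO} realized every finitely presented fundamental group, and Akbulut-Yasui \cite{AY2} found examples with $b_2=2$. Yasui's theorem produces families which share the fundamental group and the homology of a given PALF, and it covers contact structures of support genus one. For support genus zero, Baykur \cite{Ba} recently obtained infinitely many non-homeomorphic fillings by a similar twisting operation.

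The proof in \cite{Y1} has two long parts. For the homeomorphism types, a sub-PALF is identified with $T^2\times D^2$ by Kirby calculus, and partial twists are identified with explicit logarithmic transformations. For the diffeomorphism types, rotation numbers are computed on a framed fiber, the Chern class is evaluated on a special basis of 2-chains, and the relative genus function is estimated. Later, Yasui \cite{Y2} introduced the adjunction genus and treated the examples with $b_2=2$ more quickly, using the divisibility of $c_1$. We know of no other proof of the general theorem.

\subsection{On the proof}
We keep Yasui's manifolds. They are obtained by twisting three vanishing cycles $i$ times along a curve $\alpha_1$ and lowering the framings of the other 2-handles. We replace both long parts of his argument.

For the diffeomorphism types, consider a 2-cycle whose coefficients on the three twisted handles have non-zero sum. The twisting adds a non-zero multiple of $i[\alpha_1]$ to its boundary, and the other handles must cancel this term. Hence one of their coefficients grows linearly in $|i|$. A large coefficient on a handle with lowered framing forces a large value of $2g-G\cdot G$ for every surface $G$ of genus $g$ in the class. This holds whatever the rotation numbers are, so we never compute them. For the homeomorphism types, the torus swept out by $\alpha_1$ shows at once that the relevant submanifold has a unimodular indefinite form.

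Several ingredients are borrowed. Partial twists and the associated tori are due to Auroux \cite{Au2}, and so is the argument for Lemma~\ref{lem:hurwitz} (see \cite[Lemma~6]{Au1}). The $R$-modification of \cite{Y1} is modeled on Etnyre's stabilization \cite[Lemma~3.3]{Et}. Varying zig-zags to bound genera is a known technique (\cite{LM}, \cite{AM}, \cite{AY1}, \cite{Y1}). Bounding $2g-G\cdot G$ over a generating set is the idea of the adjunction genus \cite{Y2}, and the use of a nucleus with Boyer's theorem follows \cite{Y1}. No result of \cite{Y1} or \cite{Y2} is assumed.

Section~\ref{sec:PALF} lists the results we quote. Section~\ref{sec:main} states the theorem and a sharper form of the algorithm. Section~\ref{sec:partial} contains four lemmas, Section~\ref{sec:proof} completes the proof, and Section~\ref{sec:ex} gives two examples.

\section{Positive allowable Lefschetz fibrations}\label{sec:PALF}
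We recall standard material; see \cite{GS} and \cite{OS} for background.

\subsection{Notations and monodromy factorizations}
Let $F$ be a compact connected oriented surface with non-empty boundary. We write $Q$ for its intersection pairing and $t_C$ for the right handed Dehn twist along $C$, so that $[t_C(D)]=[D]+Q(C,D)[C]$.

Let $D_1,\dots,D_r$ be homologically non-trivial oriented simple closed curves in $F$. Place them in successive pages $F\times\{pt.\}$ of $\partial(F\times D^2)$, and attach 2-handles along them with framing $-1$. Here and below, framings are measured against the page. The result is the PALF with fiber $F$ and factorization $(D_1,\dots,D_r)$. Its boundary is the open book with page $F$ and monodromy $t_{D_r}\circ\dots\circ t_{D_1}$. The elementary transformation
\begin{equation}\label{eq:move}
(\dots,C,D,\dots)\longrightarrow(\dots,D,t_D(C),\dots)
\end{equation}
preserves the PALF up to isomorphism. For any choice of framings, the second homology group of the handlebody is the group of cycles
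\[
\Bigl\{(z_1,\dots,z_r)\in\mathbb{Z}^r \Bigm| \sum z_j[D_j]=0 \text{ in } H_1(F;\mathbb{Z})\Bigr\}.
\]

\subsection{Stein structures}
We give $F\times D^2\cong\natural\, S^1\times D^3$ its standard Stein structure.

\begin{theorem}[\cite{El}, {\cite[Proposition~2.3]{Go}}]\label{thm:gompf}
Attach $2$-handles to $\natural\, S^1\times D^3$ along an oriented Legendrian link, each with framing one less than the contact framing. The result is Stein, and $c_1$ is represented by the cocycle which assigns to each $2$-handle the rotation number of its attaching circle.
\end{theorem}

Adding a zig-zag to a Legendrian knot lowers its contact framing by one. It changes the rotation number by $+1$ or $-1$, and either sign can be chosen.

\begin{theorem}[\cite{LP}, \cite{AO}, \cite{Pl}; see \cite{OS}]\label{thm:palf}
The attaching link of a PALF can be made Legendrian so that the contact and page framings agree. The resulting Stein manifold fills the contact structure supported by the boundary open book. A homologically non-trivial curve on a page of this open book can likewise be made Legendrian, with contact framing equal to the page framing.
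\end{theorem}

\begin{theorem}[\cite{LM}, \cite{AM}; see \cite{GS}]\label{thm:adj}
A closed connected oriented surface $G$ of genus $g\geq1$, smoothly embedded in a Stein $4$-manifold, satisfies
$|\langle c_1,[G]\rangle|+G\cdot G\leq 2g-2$.
\end{theorem}

\subsection{Homeomorphisms and support genera}
The support genus of a contact structure is the least genus of a page of a supporting open book.

\begin{theorem}[{\cite[Theorem~4.1]{Et}}]\label{thm:etnyre}
Every Stein filling of a contact $3$-manifold of support genus zero has $b_2^+=0$.
\end{theorem}

\begin{theorem}[\cite{Fr}, {\cite[Corollary~0.9]{Bo}}]\label{thm:boyer}
Let $N$ and $N'$ be compact simply connected oriented smooth $4$-manifolds bounded by integral homology spheres. If their intersection forms are isomorphic, then every orientation-preserving diffeomorphism $\partial N\to\partial N'$ extends to a homeomorphism $N\to N'$.
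\end{theorem}

\section{Main result and algorithm}\label{sec:main}

\subsection{The main result}\label{subsec:main}
On a torus, take three disjoint parallel curves $\alpha_1,\alpha_2,\alpha_3$ and a curve $\beta$ crossing each of them once, with $Q(\alpha_l,\beta)=1$. Let $\mathbb{S}$ be a regular neighborhood of their union. It has genus one and three boundary components, and the four curves form a basis of $H_1(\mathbb{S};\mathbb{Z})$. Put
\[
V=t_{\alpha_3}\circ t_{\alpha_2}\circ t_{\alpha_1},\qquad \gamma_k=V^k(\beta),\qquad \gamma_k^{(i)}=t_{\alpha_1}^i(\gamma_k),
\]
and let $B_i$ be the sequence $(\gamma_1^{(i)},\gamma_0^{(i)},\gamma_{-1}^{(i)})$. Thus $B_0=(\gamma_1,\beta,\gamma_{-1})$, and
\begin{equation}\label{eq:class}
[\gamma_k^{(i)}]=[\beta]+k\bigl([\alpha_1]+[\alpha_2]+[\alpha_3]\bigr)+i[\alpha_1].
\end{equation}

From now on, $X$ is a PALF with the following properties.
\begin{itemize}
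\item Its fiber $\Sigma$ is $\mathbb{S}$ with some 1-handles (possibly none) attached.
\item It has a factorization $(B_0,C_1,\dots,C_n)$.
\item There are indices $p,q,s$ with $C_p=\alpha_1$, $C_q=\gamma_{-1}$ and $C_s=\alpha_2$.
\end{itemize}

\begin{theorem}[Yasui {\cite[Theorem~3.1]{Y1}}]\label{thm:main}
Some contact $3$-manifold $(M,\xi)$ has an infinite family of Stein fillings, mutually homeomorphic and with no two diffeomorphic, such that the following hold.
\begin{itemize}
\item Every member has the fundamental group and the homology groups of $X$.
\item Every member embeds smoothly in $X\#k\overline{\mathbb{C}P^2}$, for one fixed $k>0$.
\item There is a Legendrian knot in $(M,\xi)$ such that attaching a $2$-handle along it, with contact framing $-1$, turns all members into the same smooth manifold.
\item If $\Sigma$ has genus one, then $\xi$ has support genus one.
\end{itemize}
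\end{theorem}

\subsection{The algorithm}
Fix non-negative integers $m=(m_1,\dots,m_n)$.

\begin{step}
For $i\in\mathbb{Z}$, let $X_i^{(0)}$ be the PALF with fiber $\Sigma$ and factorization $(B_i,C_1,\dots,C_n)$. This is a partial twist of $X=X_0^{(0)}$.
\end{step}

\begin{step}
For each $j$, lower the framing of the 2-handle along $C_j$ by $m_j$. Call the resulting manifold $X_i=X_i^{(m)}$.
\end{step}

We write $b_1,b_0,b_{-1}$ for the 2-handles of $X_i$ along $\gamma_1^{(i)},\gamma_0^{(i)},\gamma_{-1}^{(i)}$, and $h_j$ for the 2-handle along $C_j$. By \eqref{eq:class}, the chain
\begin{equation}\label{eq:sigma}
\sigma=b_{-1}-h_q-i\,h_p
\end{equation}
is a cycle. The only condition we shall impose on $m$ is the following.
\begin{itemize}
\item[$(*)$] In $H_1(\Sigma;\mathbb{Q})$, the class $[\alpha_1]$ is not in the span of $[\beta]$, $[\gamma_1]$ and the classes $[C_j]$ with $m_j=0$.
\end{itemize}

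\begin{theorem}\label{thm:algorithm}
For every $m$, the following hold.

$(1)$ Each $X_i$ is homotopy equivalent to $X$ and embeds in $X\#(\sum m_j)\overline{\mathbb{C}P^2}$.

$(2)$ The $X_i$ admit PALF structures with a common boundary open book, whose page has the genus of $\Sigma$. In particular, they are Stein fillings of one contact $3$-manifold $(M,\xi)$.

$(3)$ The PALF's in $(2)$ become isomorphic when a Stein $2$-handle is attached along one fixed Legendrian knot in $(M,\xi)$.

$(4)$ $X_i$ is homeomorphic to $X_{i+2}$, and $b_2^+(X_i)\geq1$.

$(5)$ If $(*)$ holds, then each diffeomorphism type occurs for only finitely many $i$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $m=(1,\dots,1)$. Then $(*)$ holds, because $[\alpha_1],[\beta],[\gamma_1]$ are independent in $H_1(\mathbb{S};\mathbb{Q})\subset H_1(\Sigma;\mathbb{Q})$. By (4) and (5), the manifolds $X_{2i}$ are homeomorphic and represent infinitely many diffeomorphism types. Choose one of each type. Parts (1)--(3) give the first three properties, with $k=n$. The last follows from (2), (4) and Theorem~\ref{thm:etnyre}.
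\end{proof}

\begin{remark}
Step~3 of the algorithm in \cite{Y1} uses a homomorphism on $H_1(\Sigma;\mathbb{Z})$ with values $1,0,-1,0$ on $\alpha_1,\alpha_2,\alpha_3,\beta$. Whenever it is non-zero on $C_j$, that step requires $m_j$ to exceed a bound involving the rotation number of $C_j$, and in particular to be positive. This implies $(*)$. So Theorem~\ref{thm:algorithm} applies to every tuple allowed in \cite[Theorem~3.8]{Y1}.
\end{remark}

\section{Partial twists and $R$-modifications}\label{sec:partial}

\subsection{Partial twists}
The two lemmas here correspond to Lemmas 4.3 and 4.9 of \cite{Y1}. The factorization in the first goes back to Van Horn-Morris \cite{VHM}.

\begin{lemma}\label{lem:phi}
The monodromy $\Phi$ of $B_i$ on $\mathbb{S}$ does not depend on $i$, and it has a representative which fixes $\alpha_1$ pointwise.
\end{lemma}

\begin{proof}
The star relation \cite{Ge} says that $(Vt_\beta)^3$ is the product $\Delta$ of the three boundary twists of $\mathbb{S}$. Hence the monodromy of $B_0$ is
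\[
\Phi=(V^{-1}t_\beta V)\,t_\beta\,(Vt_\beta V^{-1})=V^{-2}(Vt_\beta)^3V^{-1}=V^{-3}\Delta .
\]
All twists on the right can be supported away from $\alpha_1$. So $\Phi$ fixes $\alpha_1$, and the monodromy $t_{\alpha_1}^i\Phi\, t_{\alpha_1}^{-i}$ of $B_i$ equals $\Phi$.
\end{proof}

\begin{lemma}\label{lem:hurwitz}
Let $\mathcal{D}$ be a sequence of homologically non-trivial curves in a surface $F\supset\mathbb{S}$. If $\alpha_1$ occurs in $\mathcal{D}$, then the PALF's $(B_i,\mathcal{D})$, $i\in\mathbb{Z}$, are isomorphic.
\end{lemma}

\begin{proof}
Using \eqref{eq:move} inside $\mathcal{D}$, bring $\alpha_1$ to the front of $\mathcal{D}$. Then move it to the left across $B_i$ and back again, using \eqref{eq:move} three times each way:
\[
(B_i,\alpha_1)\longrightarrow(\alpha_1,B_{i+1})\longrightarrow(B_{i+1},\Phi(\alpha_1))=(B_{i+1},\alpha_1).
\]
Undoing the moves inside $\mathcal{D}$ gives $(B_{i+1},\mathcal{D})$.
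\end{proof}

\subsection{Lowering framings}

\begin{lemma}\label{lem:lower}
Let $Z$ be a PALF, and let $Z'$ be obtained by lowering the framing of its $j$-th $2$-handle by $m_j\geq0$, for each $j$.

$(1)$ $Z'$ is homotopy equivalent to $Z$ and embeds in $Z\#(\sum m_j)\overline{\mathbb{C}P^2}$.

$(2)$ If a closed connected oriented surface $G\subset Z'$ of genus $g\geq1$ represents the cycle $(z_j)$, then
\[
\sum m_j|z_j|\leq 2g-2-G\cdot G.
\]
\end{lemma}

\begin{proof}
(1) The homotopy type of a handlebody does not depend on the framings. Attach 2-handles to $Z'$ along $m_j$ unlinked $(-1)$-framed meridians of the $j$-th attaching circle, for each $j$. Blowing them down gives $Z$.

(2) Make the attaching link of $Z$ Legendrian as in Theorem~\ref{thm:palf}, with rotation numbers $r_j$, and put $\rho=\sum r_jz_j$. Add $m_j$ zig-zags to the $j$-th component. By Theorem~\ref{thm:gompf}, every choice of their signs gives a Stein structure on $Z'$. Choosing all signs to agree with those of the $z_j$, or all to disagree, we obtain
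\[
\langle c_1,[G]\rangle=\rho\pm\sum m_j|z_j|.
\]
One of these two numbers has absolute value at least $\sum m_j|z_j|$. Now apply Theorem~\ref{thm:adj}.
\end{proof}

\subsection{$R$-modifications}
We need only the simplest case of this operation. Let $C$ be a simple closed curve in $F$, and choose an arc from $C$ to $\partial F$ which meets $C$ only at its initial point. At its other end, form the boundary sum $F'=F\natural A$ with an annulus $A$. Let $E$ be the core of $A$, and let $C'$ be the band sum, along the arc, of $C$ and a parallel copy of $E$. The surface $F'$ has the genus of $F$, and both $E$ and $C'$ are homologically non-trivial in $F'$.

\begin{lemma}\label{lem:R}
Attach $2$-handles with arbitrary framings to $F\times D^2$ along curves in distinct pages, one of which is $C$ with framing $f$. The diffeomorphism type is unchanged if we replace $F$ by $F'$, and replace $C$ by the two curves $E$ and $C'$, in adjacent pages, with framings $-1$ and $f+1$.
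\end{lemma}

\begin{proof}
The summand $A\times D^2$ adds a dotted circle $U$ to the Kirby diagram. Copies of $E$ in distinct pages are unlinked meridians of $U$, with page framing $0$. Pushing a finger of $C$ along the arc takes place in the page of $C$, so it crosses no other attaching circle. Thus the new diagram is the old one with a small dotted meridian $U$ of $C$, a $(-1)$-framed meridian $E$ of $U$, and the framing of $C$ raised to $f+1$. Slide $C$ over $E$ to free it from $U$. Since $C$ and $E$ were unlinked, the framing returns to $f$. Cancelling $U$ against $E$ restores the old diagram.
\end{proof}

\section{Proof of the main result}\label{sec:proof}
We now prove Theorem~\ref{thm:algorithm}.

\subsection{The Stein fillings $X_i$}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}.$(1)$--$(3)$]
Since $C_p=\alpha_1$, Lemma~\ref{lem:hurwitz} shows that $X_i^{(0)}$ is diffeomorphic to $X$. So (1) follows from Lemma~\ref{lem:lower}.(1).

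Apply Lemma~\ref{lem:R} to the handle $h_j$ of $X_i$ a total of $m_j$ times, for each $j$, making the same choices for all $i$. All framings become $-1$. Hence $X_i$ is a PALF with fiber $\Sigma'$ and factorization $(B_i,\mathcal{D})$, where $\Sigma'$ and $\mathcal{D}$ do not depend on $i$, and $\Sigma'$ has the genus of $\Sigma$. By Lemma~\ref{lem:phi}, the monodromy does not depend on $i$ either. Theorem~\ref{thm:palf} gives (2).

Make $\alpha_1$ Legendrian on a page of the common open book. Attaching a Stein 2-handle along it gives the PALF $(B_i,\mathcal{D},\alpha_1)$. So (3) follows from Lemma~\ref{lem:hurwitz}.
\end{proof}

\subsection{Key submanifolds}
Place the curves of $B_i$ in pages over the upper half of $\partial D^2$, and the $C_j$ in pages over the lower half. Consider the subhandlebodies
\[
P_i=(\mathbb{S}\times D^2)\cup b_1\cup b_0\cup b_{-1},\qquad N_i=P_i\cup h_p\cup h_q\cup h_s
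\]
of $X_i$. Let $N$ be the PALF with fiber $\mathbb{S}$ whose factorization is $B_0$ followed by $C_p,C_q,C_s$, in the order of their indices. It satisfies the conditions of Subsection~\ref{subsec:main}, and $N_i$ is the output of the algorithm for $N$.

\begin{lemma}\label{lem:nucleus}
$N_i$ is simply connected, and $\partial N_i$ is a homology sphere. The intersection form of $N_i$ is indefinite, and its isomorphism class depends only on the parity of $i$.
\end{lemma}

\begin{proof}
Attaching disks to $\mathbb{S}$ along $\alpha_1,\alpha_2,\beta$ gives a complex homotopy equivalent to the circle $\alpha_3$. By \eqref{eq:class}, the curve $\gamma_1$ generates its fundamental group. So $N$ is simply connected, and so is $N_i$ by Theorem~\ref{thm:algorithm}.(1). Since $\chi(N_i)=-3+6=3$, we have $H_2(N_i;\mathbb{Z})\cong\mathbb{Z}^2$.

The boundary $\partial P_i$ is the open book $(\mathbb{S},\Phi)$. As $\Phi$ fixes $\alpha_1$, the copies of $\alpha_1$ in its pages form a torus $T$. This torus lies in a 3-manifold, so $T\cdot T=0$. The cycle $\sigma$ of \eqref{eq:sigma} lies in $N_i$ and crosses $\partial P_i$ along the 1-cycle $\pm(C_q+iC_p)$. Therefore
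\[
T\cdot\sigma=\pm Q\bigl([\alpha_1],[\gamma_{-1}]+i[\alpha_1]\bigr)=\pm1 .
\]
The Gram determinant of $T,\sigma$ is thus $-1$. It follows that $T,\sigma$ is a basis and that the form is unimodular and indefinite. In particular, $\partial N_i$ is a homology sphere.

Adding a multiple of $T$ to $\sigma$ makes its square $0$ or $1$. So the form is determined by the parity of $\sigma\cdot\sigma$, and it is even exactly when $\sigma\cdot\sigma$ is even. If $m=0$, the $N_i$ are diffeomorphic by Lemma~\ref{lem:hurwitz}, so this parity does not depend on $i$. Lowering the framings subtracts $m_q+i^2m_p$ from $\sigma\cdot\sigma$. Hence, for every $m$, the parity depends only on $i$ modulo $2$.
\end{proof}

\subsection{Topological type of $X_i$}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}.$(4)$]
The sequences $B_i$ and $B_{i+2}$ have the same monodromy. So there is an orientation-preserving diffeomorphism $\partial P_i\to\partial P_{i+2}$ which is the identity on $\partial\mathbb{S}\times D^2$ and on the pages over the lower half of $\partial D^2$. All remaining 1- and 2-handles meet $\partial P_i$ only in this region, and their attaching maps do not depend on $i$. Attaching $h_p,h_q,h_s$ first, we obtain a diffeomorphism $\partial N_i\to\partial N_{i+2}$ which matches the attaching maps of the other handles. By Lemma~\ref{lem:nucleus} and Theorem~\ref{thm:boyer}, it extends to a homeomorphism $N_i\to N_{i+2}$. Extend this by the identity over the other handles to get a homeomorphism $X_i\to X_{i+2}$. Finally, $N_i\subset X_i$ contains a class of positive square.
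\end{proof}

\subsection{Diffeomorphism type of $X_i$}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}.$(5)$]
By $(*)$, there is a linear map $\lambda:H_1(\Sigma;\mathbb{Q})\to\mathbb{Q}$ with $\lambda(\alpha_1)=1$ which vanishes on $\beta$, on $\gamma_1$, and on each $C_j$ with $m_j=0$. By \eqref{eq:class}, we have $\lambda(\gamma_k^{(i)})=i$ for all $k$. Put $\Lambda=\max_j|\lambda(C_j)|$, so that $|\lambda(C_j)|\leq\Lambda m_j$ for all $j$.

For a cycle $z=\sum y_kb_k+\sum z_jh_j$ of $X_i$, put $\theta(z)=y_1+y_0+y_{-1}$. This defines a homomorphism $\theta:H_2(X_i;\mathbb{Z})\to\mathbb{Z}$, which is non-zero because $\theta(\sigma)=1$. Applying $\lambda$ to the relation $\sum y_k[\gamma_k^{(i)}]+\sum z_j[C_j]=0$ gives
\[
i\,\theta(z)=-\sum z_j\lambda(C_j).
\]
If $z$ is represented by a connected surface $G$ of genus $g\geq1$, then Lemma~\ref{lem:lower}.(2) yields
\begin{equation}\label{eq:key}
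|i|\,|\theta(z)|\leq\Lambda\sum m_j|z_j|\leq\Lambda\,(2g-2-G\cdot G).
\end{equation}

Now fix a compact oriented smooth 4-manifold $W$. Choose finitely many closed connected oriented surfaces of positive genus which generate $H_2(W;\mathbb{Z})$, and let $c$ be an upper bound for $2g-2+|G\cdot G|$ over these surfaces. A diffeomorphism $W\to X_i$, whether or not it preserves orientations, carries them to generators of $H_2(X_i;\mathbb{Z})$. One of these has $\theta\neq0$, so \eqref{eq:key} gives $|i|\leq\Lambda c$. Hence $W$ is diffeomorphic to $X_i$ for only finitely many $i$.
\end{proof}

\section{Examples}\label{sec:ex}
We check $(*)$ in the two situations behind the exotic examples of \cite[Section~7]{Y1}.

\subsection{Stein nuclei}
Let $\Sigma=\mathbb{S}$ and $(C_1,C_2,C_3)=(\gamma_{-1},\alpha_1,\alpha_2)$. The span of $[\beta],[\gamma_1],[\gamma_{-1}],[\alpha_2]$ does not contain $[\alpha_1]$, so $(*)$ holds exactly when $m_2\geq1$. In that case we obtain infinitely many exotic simply connected Stein fillings, with $b_2=2$, of a contact homology sphere of support genus one. If $m_2=0$, then all $X_i$ are diffeomorphic by Lemmas~\ref{lem:R} and \ref{lem:hurwitz}. So $(*)$ is sharp for this PALF.

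\subsection{Boundary sums}
Suppose that $m$ satisfies $(*)$ for $X$. Any Stein filling $Y$ admits a PALF structure (\cite{LP}, \cite{AO}), say with fiber $F$. Then $X\natural Y$ is a PALF with fiber $\Sigma\natural F$ as in Subsection~\ref{subsec:main}. Extend $m$ by zeros. Condition $(*)$ still holds, since the new vanishing cycles lie in the second summand of $H_1(\Sigma;\mathbb{Q})\oplus H_1(F;\mathbb{Q})$. Hence the manifolds $X_{2i}\natural Y$ include infinitely many exotic Stein fillings of one contact 3-manifold, as in \cite[Corollary~3.10]{Y1}.

\end{document}
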